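# Broken R-parity and stop decays: a closed-form solution in terms of the neutrino mass matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decays $\tilde t_1\to b\,\ell^+$ in supersymmetry with bilinear R-parity violation. For a generic R-parity conserving spectrum, we show that a generic complex neutrino mass matrix fixes all six bilinear parameters, up to an overall sign and a four-fold ambiguity. We give the solutions in closed form. They hold to all loop orders, for any $\tau$ Yukawa coupling and stop mixing, when the first two lepton generations have equal soft masses and negligible Yukawa couplings. The approximate correlation between stop decays and the solar angle is replaced by an exact sum rule, which implies an optimal lower bound on $\Gamma(be^+)+\Gamma(b\mu^+)$. At leading order $\Gamma(b\tau^+)$ measures the lightest neutrino mass. We also bound from below the ratio of the R-parity violating width to that of $\tilde t_1\to W^+b\tilde\chi^0_1$.

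## I. Introduction

Supersymmetry with broken R-parity offers an origin of neutrino masses that can be tested at colliders. In the bilinear model one neutrino becomes massive at tree level and the other two through loops [1]. The same parameters allow the lighter stop to decay like a leptoquark, $\tilde t_1\to b\,\ell^+$. The LHC limits on this decay depend strongly on the lepton flavour [2], so one would like to know what neutrino data imply for the three partial widths.

This question was studied by Restrepo, Porod and Valle [3]. They showed for sample parameters that $\tilde t_1\to b\tau^+$ can compete with the three-body decays. They also found $B(be^+)/B(b\mu^+)\simeq(\epsilon_1/\epsilon_2)^2$, took this ratio to be proportional to $\tan^2\theta_{\rm sol}$, and expected three comparable rates for large solar mixing.

Perturbative formulas for the solar mass and angle were later derived in [4], and the correlations were extended to other decaying superpartners in [5]. Stop branching ratios were scanned in [6] for a $B-L$ model whose neutrino mass matrix has rank two. Rank-two R-parity violating textures were classified in [7], where they give continuous families of solutions. Related constraints are known for leptoquarks [8]. In the bilinear model, however, loops distinguish the $\tau$ from the other leptons and the rank is three. In that case the parameters have been obtained from numerical fits [9], most recently in [10].

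Here we solve the rank-three problem analytically, with CP phases and without assuming a neutrino mass hierarchy. Our use of square roots of the mass matrix follows the idea of Casas and Ibarra [11]. In contrast to their parametrization, no continuous parameter remains. To our knowledge the solution, the sum rule for the electron–muon block and the resulting relation for the lightest neutrino mass are new. The individual loop diagrams are known [1,4,12].

Section II defines the model and derives its flavour structure. Section III contains the solution and its consequences for stop decays, and Sec. IV the conclusions. The appendices treat the three-body width and the couplings.

## II. The model

The bilinear terms are

$$W\supset\varepsilon_{ab}\left(-\mu\,\widehat H_d^a+\epsilon_\alpha\widehat L_\alpha^a\right)\widehat H_u^b ,\qquad V_{\rm soft}\supset \varepsilon_{ab}\,b_\alpha\widetilde L_\alpha^aH_u^b+{\rm h.c.},\tag{1}$$

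with $\alpha=e,\mu,\tau$ and six arbitrary complex parameters $\epsilon_\alpha,b_\alpha$. We make three assumptions.

1. The R-parity conserving soft terms conserve lepton flavour, and $M_{L_e}^2=M_{L_\mu}^2$.
2. The Yukawa couplings $h_e$ and $h_\mu$ are neglected, except that they define the flavour basis.
3. Each quantity is kept to its lowest order in $\epsilon_\alpha$ and $b_\alpha$.

The first is implied by the generation universality assumed in [3]. The third-generation parameters are unrestricted. Below, "exact" means exact under these assumptions. In explicit couplings we take the R-parity conserving parameters to be real, but the general results do not need this.

The tree-level sneutrino vevs are $v_\alpha^*=(\mu v_d\epsilon_\alpha-v_ub_\alpha)/m^2_{\tilde\nu_\alpha}$. We can therefore trade $(\epsilon_\alpha,b_\alpha)$ for

$$s_\alpha=\begin{pmatrix}\Lambda_\alpha\\ \xi_\alpha\end{pmatrix},\qquad \Lambda_\alpha=\mu v_\alpha^*+v_d\epsilon_\alpha,\qquad \xi_\alpha=\epsilon_\alpha/\mu .$$

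Let $S$ be the $2\times2$ matrix with rows $s_e^T$ and $s_\mu^T$, and let $\sigma=s_\tau$. We write the neutrino mass matrix as

$$m=U^*\,{\rm diag}(m_1,m_2,m_3)\,U^\dagger=\begin{pmatrix}M&n\\ n^T&m_{\tau\tau}\end{pmatrix},\tag{2}$$

where $M$ is the electron–muon block and $U$ includes the Majorana phases.

Without $\epsilon_\alpha$ and $b_\alpha$ the theory has a symmetry $U(2)\times U(1)_\tau$, where $U(2)$ acts on $(L_e,L_\mu)$. It is restored if the two columns of $S$ transform as antidoublets and $\sigma$ carries $\tau$ number $-1$. A Majorana mass changes lepton number by two units. It is therefore quadratic in $S$ and $\sigma$, with no complex conjugates, and covariance gives

$$M=SKS^T,\qquad n=SK'\sigma,\qquad m_{\tau\tau}=\sigma^TK''\sigma .\tag{3}$$

The $2\times2$ matrices $K=K^T$, $K'$ and $K''=K''^{\,T}$ depend only on R-parity conserving parameters. Since only symmetry was used, Eq. (3) holds at every loop order.

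Let $y_\alpha$ be the effective coupling of $\tilde t_1$ to $b^c$ and the left-handed lepton $\ell_\alpha$. It changes lepton number by one unit, so the same argument gives

$$y_\perp\equiv\begin{pmatrix}y_e\\y_\mu\end{pmatrix}=Sc,\qquad y_\tau=c'^T\sigma ,\tag{4}$$

with R-parity conserving vectors $c$ and $c'$. The coupling to the right-handed lepton vanishes for $e$ and $\mu$ by assumption 2. For the $\tau$ it has the form $\bar y_\tau=c''^T\sigma$. Neglecting final-state masses, the widths are

$$\Gamma_{e,\mu}=\Gamma_0|y_{e,\mu}|^2,\qquad \Gamma_\tau=\Gamma_0\left(|y_\tau|^2+|\bar y_\tau|^2\right),\qquad \Gamma_0=\frac{m_{\tilde t_1}}{16\pi}.\tag{5}$$

Soft and collinear radiation rescales $\Gamma_0$ equally for $e$ and $\mu$.

## III. Analytical results

### A. Solution for the bilinear parameters

Define

$$q=n^TM^{-1}n,\qquad z=m_{\tau\tau}-q=\frac{\det m}{\det M},$$

$$D=K''-K'^TK^{-1}K',\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

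We call $m$ generic if $\det M\ne0$ and $q\ne0$. We call the spectrum generic if $K$ and $K''$ are invertible and $\det(D-\lambda K'')=0$ has two distinct roots $\lambda_1,\lambda_2$. Section III C shows that this is the typical case.

The vectors defined by $Du_k=\lambda_kK''u_k$ then form a basis. They are $K''$-orthogonal because $D$ and $K''$ are symmetric. Since $K''$ is invertible, they can be normalized to $u_k^TK''u_l=\delta_{kl}$.

**Result 1.** *For generic $m$ and a generic spectrum, the solutions of Eq. (3) are exactly*

$$\sigma=\pm\sqrt{\frac{z-\lambda_2m_{\tau\tau}}{\lambda_1-\lambda_2}}\;u_1\pm\sqrt{\frac{\lambda_1m_{\tau\tau}-z}{\lambda_1-\lambda_2}}\;u_2,\tag{6}$$

$$S=\frac1q\left[\,n\,p^T+d\,(JM^{-1}n)(JKp)^T\right],\tag{7}$$

*where $p=K^{-1}K'\sigma$ and $d=\pm\sqrt{\det M/\det K}$. The three signs are independent.*

Reversing both signs in Eq. (6) reverses all six parameters and has no observable effect. There are thus four physical solutions, some of which coincide if a square root in Eq. (6) vanishes. They are admissible whenever they are small enough for assumption 3. Inserting them in Eqs. (4) and (5) gives all three stop widths.

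*Proof.* If Eq. (3) holds, $S$ is invertible and $S^TM^{-1}S=K^{-1}$. Hence $q=\sigma^TK'^TK^{-1}K'\sigma=p^TKp$, and $\sigma$ must obey

$$\sigma^TK''\sigma=m_{\tau\tau},\qquad \sigma^TD\sigma=z.\tag{8}$$

For $\sigma=x_1u_1+x_2u_2$ these read $x_1^2+x_2^2=m_{\tau\tau}$ and $\lambda_1x_1^2+\lambda_2x_2^2=z$, which is Eq. (6). Conversely, Eq. (8) implies $p^TKp=q$. It remains to solve

$$SKS^T=M,\qquad SKp=n,\qquad\text{given}\quad p^TKp=n^TM^{-1}n=q\neq0.\tag{9}$$

Any invertible symmetric $2\times2$ matrix $X$ satisfies $J^TXJ=(\det X)X^{-1}$. If $w^TXw=q\ne0$, the vector $\tilde w=JXw$ therefore obeys $\tilde w^TXw=0$ and $\tilde w^TX\tilde w=q\det X$. This gives the completeness relation

$$X^{-1}=\frac1q\left(ww^T+\frac{\tilde w\tilde w^T}{\det X}\right).\tag{10}$$

We apply it to $(X,w)=(K,p)$ and to $(M^{-1},n)$, writing $\tilde p=JKp$ and $\tilde n=JM^{-1}n$.

Let $S$ solve Eq. (9), and put $n'=SK\tilde p$. From $S^TM^{-1}S=K^{-1}$ we get $n'^TM^{-1}n=0$ and $n'^TM^{-1}n'=q\det K$. The first equation makes $n'$ proportional to $\tilde n$, and the second fixes $n'=(d\det K)\,\tilde n$. Multiplying Eq. (10) for $K^{-1}$ on the left by $SK$ yields Eq. (7).

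Conversely, Eq. (7) gives $SKp=n$ and $SKS^T=(nn^T+\det M\,\tilde n\tilde n^T)/q$. The last expression equals $M$ by Eq. (10). ∎

### B. The electron and muon channels

For the two cleanest channels the $\tau$ sector can be eliminated altogether. Let $K$ and $M$ be invertible, and define the R-parity conserving mass $\kappa$ by $1/\kappa=c^TK^{-1}c$, which we take to be nonzero.

**Result 2.** *The stop couplings satisfy*

$$m_{\mu\mu}\,y_e^2-2m_{e\mu}\,y_ey_\mu+m_{ee}\,y_\mu^2=\frac{m_{ee}m_{\mu\mu}-m_{e\mu}^2}{\kappa},\tag{11}$$

*and this is the only constraint that $M$ imposes on them. If $\mu_-\le\mu_+$ are the singular values of $M$, then*

$$\Gamma_e+\Gamma_\mu\ \ge\ \Gamma_0\,\frac{\mu_-}{|\kappa|}.\tag{12}$$

*For every $M$ and every such spectrum, some choice of bilinear parameters reproduces $M$ and gives equality.*

*Proof.* Equations (3) and (4) give $y_\perp^TM^{-1}y_\perp=c^TK^{-1}c$, which is Eq. (11). Conversely, take any $y_\perp$ obeying it. Equation (9), with $n\to y_\perp$, $p\to K^{-1}c$ and $q\to1/\kappa$, then has a solution $S$ with $SKS^T=M$ and $Sc=y_\perp$.

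Next write $M=V\,{\rm diag}(\mu_-,\mu_+)V^T$ with $V$ unitary, and set $\eta=V^\dagger y_\perp$. The sum rule becomes $\eta_1^2/\mu_-+\eta_2^2/\mu_+=1/\kappa$. Hence $|y_\perp|^2\ge\mu_-/|\kappa|$, with equality for $\eta_2=0$. ∎

The last step parallels the bound $\tilde m_1\ge m_1$ used in leptogenesis [13].

The sum rule has no restriction on $\cos\theta_{\tilde t}$, $\tan\beta$ or the neutrino masses. In terms of rates, it requires the four lengths

$$|m_{\mu\mu}|\Gamma_e,\qquad 2|m_{e\mu}|\sqrt{\Gamma_e\Gamma_\mu},\qquad |m_{ee}|\Gamma_\mu,\qquad \Gamma_0|\det M/\kappa|$$

to close into a quadrilateral.

The bound is also stable. Suppose violations of assumptions 1 and 2 add $\delta M$ to $M$ and $\delta y$ to $y_\perp$, with $\|\delta M\|<\mu_-$. Weyl's inequality for singular values then gives $|y_\perp|\ge\sqrt{(\mu_--\|\delta M\|)/|\kappa|}-|\delta y|$.

We now express $\mu_-$ through oscillation parameters. Write $M=\sum_km_kt_kt_k^T$ with $t_k=(U_{ek}^*,U_{\mu k}^*)^T$, and define

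$$P_k=|U_{\tau k}|^2\prod_{j\ne k}m_j,\qquad P=\sum_kP_k,\qquad T=\sum_km_k\left(1-|U_{\tau k}|^2\right).$$

By the Cauchy–Binet formula and the unitarity of $U$, $\det M$ is a sum of three terms of moduli $P_k$. Moreover $\mu_+=\max_{|v|=1}|v^TMv|$ cannot exceed the largest eigenvalue of $\sum_km_kt_kt_k^\dagger$. This matrix has trace $T$ and determinant $P$. Thus, for all Majorana phases,

$$\mu_-=\frac{|\det M|}{\mu_+}\ \ge\ \frac{2\,(2\max_kP_k-P)}{T+\sqrt{T^2-4P}}.\tag{13}$$

If the lightest neutrino is massless, equality is reached for the Majorana phase that aligns the two terms of $v^TMv$.

The best fit of [14] for normal ordering (variant ATM-IC23) gives

$$|U_{\tau k}|^2=(0.215,\,0.276,\,0.508),\qquad \sqrt{\Delta m^2_{21}}=8.63\ {\rm meV},\qquad \sqrt{\Delta m^2_{31}}=50.1\ {\rm meV}.$$

The right side of Eq. (13) is then $3.4$, $2.7$ and $1.5$ meV for $m_1=0$, $1$ and $3$ meV. It reaches zero near $m_1=6$ meV. For inverted ordering with $m_3=0$ it is about $22$ meV.

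The connection with the solar angle follows from the identity $n^TM^{-1}y_\perp=p^Tc$. The third column of the adjugate of $m$ is proportional to

$$w_\alpha=\sum_kU_{\alpha k}U_{\tau k}\prod_{j\neq k}m_j ,$$

and it satisfies $M^{-1}n=-(w_e,w_\mu)^T/w_\tau$. Therefore

$$w_ey_e+w_\mu y_\mu+w_\tau\,p^Tc=0.\tag{14}$$

If nothing distinguishes the $\tau$, then $K=K'=K''$ and $c=c'$. In this limit $D=0$, one neutrino is massless, and the continuous rank-two families reappear. For normal ordering and $\theta_{13}=0$, Eq. (14) then reduces to the relation of [4],

$$\frac{\Gamma_e}{\Gamma_\mu}=\tan^2\theta_{12}\,\left|\cos\theta_{23}-\sin\theta_{23}\,\frac{y_\tau}{y_\mu}\right|^2 .$$

The proportionality used in [3] is this relation with the last factor treated as a constant.

### C. The three widths at leading order

At tree level $m=A\Lambda\Lambda^T$, with $A=(g^2M_1+g'^2M_2)/(4\det M_{\tilde\chi^0})$ [1]. Let $\ell$ count loops. Then

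$$K_{11},K'_{11},K''_{11}=A+O(\ell),\qquad (K_{22},K'_{22},K''_{22})=(C_0,C_1,C_2)+O(\ell^2),$$

and all off-diagonal entries are $O(\ell)$. The one-loop coefficients $C_i$ are derived in Appendix B.

At fixed $m$ we have $\xi=O(\ell^{-1/2})$ and $\Lambda=O(1)$. After rescaling $\xi$ accordingly, the three matrices are diagonal up to $O(\ell^{1/2})$. To the same accuracy, for $\cos\theta_{\tilde t}$ not small, Appendix B gives

$$\Gamma_\alpha=\hat\Gamma\,|\xi_\alpha|^2,\qquad \hat\Gamma=\Gamma_0h_b^2\cos^2\theta_{\tilde t},\qquad \kappa=\frac{C_0}{h_b^2\cos^2\theta_{\tilde t}}.\tag{15}$$

In this limit $D={\rm diag}(0,D_0)$ with $D_0=C_2-C_1^2/C_0$. The spectrum is generic if $A$, $C_0$, $C_2$ and $D_0$ are nonzero. For example, $M^2_{L_\alpha}=m^2_{H_d}$ leaves only the sbottom and stau loops, and then $D_0=C_bC_{\tilde\tau}/(C_b+C_{\tilde\tau})\neq0$.

Now $p=(\Lambda_\tau,\,C_1\xi_\tau/C_0)^T$, and Eq. (8) gives $D_0\xi_\tau^2=z$ and $A\Lambda_\tau^2=m_{\tau\tau}-C_2\xi_\tau^2$. Inserting these in the second column of Eq. (7), we find that $A$ cancels:

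$$\xi_\tau^2=\frac{z}{D_0},\qquad 
\begin{pmatrix}\xi_e\\ \xi_\mu\end{pmatrix}=\frac1q\left[\frac{C_1}{C_0}\,\xi_\tau\,n\pm\sqrt{\frac{(m_{\tau\tau}-C_2\xi_\tau^2)\det M}{C_0}}\;JM^{-1}n\right].\tag{16}$$

Equations (15) and (16) determine the three widths up to one sign. The expansion is not uniform as $D_0\to0$, where Result 1 should be used instead.

The $\tau$ channel has a simple meaning, because $1/z=(m^{-1})_{\tau\tau}=\sum_kU_{\tau k}^2/m_k$. For normal ordering the terms with $k=2,3$ have total modulus at most

$$\omega=\frac{|U_{\tau2}|^2}{\sqrt{\Delta m^2_{21}}}+\frac{|U_{\tau3}|^2}{\sqrt{\Delta m^2_{31}}}\simeq\frac{1}{24\ {\rm meV}}.$$

The triangle inequality then gives the following statement.

**Result 3.** *At leading order, for normal ordering and any Majorana phases,*

$$\frac{|U_{\tau1}|^2\,|z|}{1+\omega|z|}\le m_1\le\frac{|U_{\tau1}|^2\,|z|}{1-\omega|z|},\qquad |z|=|D_0|\,\frac{\Gamma_\tau}{\hat\Gamma},\tag{17}$$

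*where the upper bound applies for $\omega|z|<1$.*

Once the spectrum is known, the $\tau$ width thus measures a mass that oscillation experiments cannot reach. For $|z|=1$ meV, Eq. (17) gives $m_1=0.215$ meV with a spread of about 4% from the unknown phases.

As $m_1\to0$ at fixed $D_0\neq0$, we have $q\to m_{\tau\tau}$, $|\det M|\to m_2m_3|U_{\tau1}|^2$ and $M^{-1}n\to-(U_{e1},U_{\mu1})^T/U_{\tau1}$. Equation (16) becomes

$$(\Gamma_e,\Gamma_\mu,\Gamma_\tau)=\hat\Gamma\,\frac{m_2m_3}{|C_0\,m_{\tau\tau}|}\left(|U_{\mu1}|^2,\ |U_{e1}|^2,\ 0\right).\tag{18}$$

At the best fit this gives $\Gamma_e/\Gamma_\mu=0.15$, whereas $\tan^2\theta_{12}=0.44$. The $\tau$ mode is absent at this order. Large solar mixing therefore does not imply three comparable rates.

### D. Competition with the three-body decay

At leading order $m$ differs from the rank-one matrix $A\Lambda\Lambda^T$ by a matrix with entries $C_i\,\xi_\alpha\xi_\beta$. The norm of this difference is at most $\max_i|C_i|\sum_\alpha|\xi_\alpha|^2$. By the Eckart–Young theorem it is at least the second largest neutrino mass. For either ordering and any lightest mass, therefore,

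$$\Gamma_{b\ell}\equiv\Gamma_e+\Gamma_\mu+\Gamma_\tau\ \ge\ \hat\Gamma\,\frac{\sqrt{\Delta m^2_{21}}}{\max_i|C_i|}.\tag{19}$$

This extends the solar-mass estimate of [4] to an inequality that includes all one-loop diagrams at this order.

Take $\tilde\chi_1^0$ to be a pure bino, with $\Delta=m_{\tilde t_1}-m_{\tilde\chi_1^0}$ between $m_W$ and $m_t$. Assume also $m_{\tilde b_L}\ge m_{\tilde t_1}\ge210$ GeV. Appendix A shows that the tree-level width $\Gamma_3=\Gamma(\tilde t_1\to W^+b\tilde\chi^0_1)$, for $m_b=0$, satisfies

$$\Gamma_3\le\frac{g^2\Delta\,(\Delta^2-m_W^2)^{7/2}}{560\,\pi^3\,m_{\tilde t_1}m_W^4}\left[\frac{a_L\Delta+a_Rm_t}{m_t^2-\Delta^2}+\frac{a_L}{\Delta}\right]^2 .\tag{20}$$

Here $a_L=\sqrt2g'|\cos\theta_{\tilde t}|/6$ and $a_R=2\sqrt2g'|\sin\theta_{\tilde t}|/3$. Together, Eqs. (19) and (20) bound $\Gamma_{b\ell}/\Gamma_3$ from below for all bilinear parameters that fit the neutrino data.

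As an illustration we take:

- $m_{\tilde t_1}=2$ TeV, $\cos^2\theta_{\tilde t}=1/2$ and $\tan\beta=10$;
- $m_b=2.3$ GeV, $m_\tau=1.75$ GeV, $m_t=173$ GeV, $g=0.65$ and $g'=0.36$;
- any spectrum meeting the conditions of Eq. (B5), with $M_S=2$ TeV and $|X_{b,\tau}|\le25$ TeV.

Then $\hat\Gamma=0.35$ GeV and $|C_i|\le3.9\times10^{-5}$ GeV. It follows that $\Gamma_{b\ell}\ge77$ eV and $c\tau<3$ nm. For $m_1\to0$, Eq. (12) gives $\Gamma_e+\Gamma_\mu\ge30$ eV. The comparison with the three-body mode is as follows.

| $\Delta$ | upper bound on $\Gamma_3$ | lower bound on $\Gamma_{b\ell}/\Gamma_3$ |
|---|---|---|
| 90 GeV | 37 eV | 2 |
| 100 GeV | 0.69 keV | 0.11 |
| 120 GeV | 21 keV | $3\times10^{-3}$ |

These numbers are direct evaluations of the leading-order formulas. They do not include $\tilde t_1\to c\tilde\chi^0_1$, which depends on squark flavour mixing, or the effects of the $W$ width near threshold.

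## IV. Conclusions

We have inverted the neutrino mass matrix of the bilinear model in closed form. For a generic spectrum there are four physical solutions, Eqs. (6) and (7). They determine the three widths $\tilde t_1\to b\ell^+$, and equally any other R-parity violating amplitude of the model.

The electron and muon couplings obey the all-orders sum rule (11), whatever the parameters of the $\tau$ sector. It gives the optimal bound (12) on their combined width. At leading order the $\tau$ width measures the lightest neutrino mass, and the total R-parity violating width has a lower bound that can be compared directly with the three-body decay.

Results 1 and 2 rest only on the three assumptions of Sec. II. The explicit formulas (15)–(19) have corrections of order the square root of a loop factor, and we have not compared them with a numerical spectrum calculation. Absolute predictions require knowledge of the R-parity conserving spectrum. Given that knowledge, stop decays probe the lightest neutrino mass and the Majorana phases as well as the mixing angles.

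## Appendix A: Bound on the three-body width

The full tree-level width is given in [3,15]. For a pure bino only top and sbottom exchange contribute. With $k=p_b+p_W$,

$$\Gamma_3=\frac1{128\pi^3m_{\tilde t_1}^2}\int_{m_W^2}^{\Delta^2}dk^2\;|\vec k|\left(1-\frac{m_W^2}{k^2}\right)\left\langle|\mathcal M_t+\mathcal M_{\tilde b}|^2\right\rangle .$$

The brackets denote the spin sum and the angular average. In the stop rest frame $|\vec k|\le\sqrt{\Delta^2-k^2}$. By Minkowski's inequality, $\sqrt{\Gamma_3}$ is at most the sum of the square roots of the two separate widths. We write $\mathcal P$ for the factor in front of the square bracket in Eq. (20).

For top exchange the spin sum and angular average give

$$\langle|\mathcal M_t|^2\rangle=\frac{g^2(k^2-m_W^2)(k^2+2m_W^2)}{4k^2m_W^2}\;\frac{2k\!\cdot\!p_\chi\,(a_L^2k^2+a_R^2m_t^2)\pm4a_La_Rm_tm_\chi k^2}{(m_t^2-k^2)^2}.$$

Since $m_\chi\sqrt{k^2}\le k\cdot p_\chi\le m_{\tilde t_1}\Delta$, the second fraction is at most $2m_{\tilde t_1}\Delta R^2$, where $R=(a_L\Delta+a_Rm_t)/(m_t^2-\Delta^2)$. We also use $(k^2+2m_W^2)/k^4\le3/m_W^2$ and

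$$\int_0^Lu^2\sqrt{L-u}\,du=\frac{16}{105}L^{7/2},\qquad L=\Delta^2-m_W^2 .$$

The top contribution is then at most $\mathcal PR^2$.

For sbottom exchange the spin sum is

$$\sum|\mathcal M_{\tilde b}|^2=\frac{g^2a_L^2}{2}\;\frac{4m_{\tilde t_1}^2|\vec p_W|^2}{m_W^2}\;\frac{2p_b\cdot p_\chi}{\left(m_{\tilde b_L}^2-m_{\tilde t_1}^2+2m_{\tilde t_1}E_W-m_W^2\right)^2}.$$

Under the stated conditions the last denominator exceeds $0.65\,(2m_{\tilde t_1}E_W)^2$. In addition,

$$\frac{|\vec p_W|^2}{E_W^2}\le \frac{L}{\Delta^2},\qquad 2p_b\cdot p_\chi\le2m_{\tilde t_1}(\Delta-m_W)\le1.08\,m_{\tilde t_1}\Delta .$$

Using $1/k^2\le1/m_W^2$ and $\int_0^Lu\sqrt{L-u}\,du=\frac4{15}L^{5/2}$, this contribution is at most

$$\frac{560\times0.54}{480\times0.65}\;\frac{\mathcal Pa_L^2}{\Delta^2}<\frac{\mathcal Pa_L^2}{\Delta^2}.$$

Adding the two square roots proves Eq. (20).

## Appendix B: Couplings

**Stop coupling.** The light left-handed eigenvector of the chargino–lepton mass matrix has a $\widetilde H_d^-$ component, which couples to $\tilde t_Lb^c$ with strength $h_b$. Solving for this eigenvector gives, at tree level and up to a common sign,

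$$y_\alpha=h_b\cos\theta_{\tilde t}\left[\xi_\alpha+\frac{g^2v_u\,\Lambda_\alpha}{\mu\,(2M_2\mu-g^2v_uv_d)}\right].\tag{B1}$$

This agrees with the mixing matrices of [4]. The tree-level coupling $\bar y_\tau$ is proportional to $m_\tau\Lambda_\tau$. Dropping the $\Lambda$ terms, which are of relative order $\ell^{1/2}$, gives Eq. (15).

**One-loop coefficients.** The $C_i$ are the coefficients of $\xi_\alpha\xi_\beta$ in $m$ at $\Lambda=0$. The diagrams are those of [1,4,12], which we evaluate here in a common normalization.

At $\Lambda=0$, the rotation $H_d\to H_d+\xi_\alpha L_\alpha$, $L_\alpha\to L_\alpha-\xi_\alpha^*H_d$ removes both the superpotential bilinears and the sneutrino vevs. Leptons then do not mix with charginos or neutralinos. The remaining lepton-number violating terms are

$$W\supset h_b\xi_\alpha L_\alpha QD+h_\tau\sum_{a=e,\mu}\xi_aL_aL_\tau R_\tau,$$

$$V\supset\frac{\zeta_\alpha\xi_\alpha}{\sin\beta}\left[\tilde\nu_\alpha\frac{\phi+iA^0}{\sqrt2}-\tilde\ell_\alpha H^+\right]+{\rm h.c.},$$

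together with the associated trilinear soft terms. Here $\zeta_\alpha=M_{L_\alpha}^2-m_{H_d}^2$, and $\phi$ is the CP-even Higgs field orthogonal to the vev.

Consider a Dirac fermion $f$ with $\mathcal L\supset-\nu_\alpha(\Phi_\alpha f^c+\Phi'_\alpha f)$. With $x$ the Euclidean loop momentum squared, it contributes

$$m_{\alpha\beta}=-\frac1{16\pi^2}\int_0^\infty\frac{x\,dx\;m_f}{x+m_f^2}\,\langle\Phi_\alpha\Phi'_\beta+\Phi'_\alpha\Phi_\beta\rangle .\tag{B2}$$

For a Majorana fermion the scalar propagator is replaced by $\langle\Phi_\alpha\Phi_\beta\rangle$. The required vertices are:

- **Bottom quark:** $\Phi_\alpha=h_b\xi_\alpha\tilde b_L$ and $\Phi'_\alpha=h_b\xi_\alpha\tilde b^c$.
- **Tau lepton:** $\Phi_a=h_\tau\xi_a\tilde\tau_L$, $\Phi'_a=h_\tau\xi_a\tilde\tau^c$, $\Phi_\tau=-h_\tau H_d^-$ and $\Phi'_\tau=0$.
- **Neutralino $k$:** $\Phi_\alpha=\gamma_k\tilde\nu_\alpha^*/\sqrt2$, with $\gamma_k=gN_{k2}-g'N_{k1}$, real $N$ and signed masses.

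Chargino and gauge boson loops give no mass in this basis. The one-loop shift of the sneutrino vevs enters $C_i$ only at two loops.

With $X_f=A_f-\mu\tan\beta$, the tree-level propagators are

$$\langle\tilde f_L\tilde f^c\rangle=\frac{-m_fX_f}{(x+m_{\tilde f_1}^2)(x+m_{\tilde f_2}^2)},\qquad \langle\tilde\tau^cH^-\rangle=\frac{\zeta_\tau\xi_\tau}{\sin\beta}\,\frac{\langle\tilde\tau_L\tilde\tau^c\rangle}{x+m_{H^\pm}^2},$$

$$\langle\tilde\nu_\alpha^*\tilde\nu_\beta^*\rangle=\frac{\zeta_\alpha\zeta_\beta\,\xi_\alpha\xi_\beta}{2\sin^2\beta}\,\frac{\langle\phi\phi\rangle-\langle A^0A^0\rangle}{(x+m_{\tilde\nu_\alpha}^2)(x+m_{\tilde\nu_\beta}^2)},$$

$$\langle\phi\phi\rangle-\langle A^0A^0\rangle=\frac{-x\,m_Z^2\sin^22\beta}{(x+m_h^2)(x+m_H^2)(x+m_A^2)}.$$

Define $I_r(1,\dots,N)=\int_0^\infty x^r\,dx\big/\prod_j(x+m_j^2)$. Equation (B2) then gives

$$\begin{aligned}
C_b&=\frac{3h_b^2m_b^2X_b}{8\pi^2}\,I_1(b,\tilde b_1,\tilde b_2),\\
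C_{\tilde\tau}&=\frac{h_\tau^2m_\tau^2X_\tau}{8\pi^2}\,I_1(\tau,\tilde\tau_1,\tilde\tau_2),\\
C_H&=-\frac{h_\tau^2m_\tau^2X_\tau\,\zeta_\tau}{16\pi^2}\,I_1(\tau,\tilde\tau_1,\tilde\tau_2,H^\pm),\\
C_{\tilde\nu}^{\alpha\beta}&=\frac{\zeta_\alpha\zeta_\beta\,m_Z^2\cos^2\beta}{16\pi^2}\sum_k\gamma_k^2\,m_{\tilde\chi^0_k}\,I_2(\tilde\chi^0_k,\tilde\nu_\alpha,\tilde\nu_\beta,h,H,A^0),
\end{aligned}\tag{B3}$$

and

$$C_0=C_b+C_{\tilde\tau}+C_{\tilde\nu}^{ee},\qquad C_1=C_b+C_H+C_{\tilde\nu}^{e\tau},\qquad C_2=C_b+C_{\tilde\nu}^{\tau\tau}.\tag{B4}$$

Finally, suppose that the sbottoms, staus, sneutrinos and heavy Higgs bosons all have masses of at least $M_S$, and that $|\zeta_\alpha|\le M_S^2$. The integrals in $C_b$ and $C_{\tilde\tau}$ are then at most $1/M_S^2$, and that in $C_H$ is at most $1/(2M_S^4)$. For the sneutrino loop, $|m_\chi|/(x+m_\chi^2)\le1/(2\sqrt x)$ gives $|m_\chi|I_2\le\pi/(32M_S^5)$. Since $\sum_k\gamma_k^2=g^2+g'^2$, we obtain

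$$|C_i|\le\frac{3h_b^2m_b^2|X_b|+h_\tau^2m_\tau^2|X_\tau|}{8\pi^2M_S^2}+\frac{(g^2+g'^2)\,m_Z^2\cos^2\beta}{512\,\pi M_S}.\tag{B5}$$
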